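\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ball}{\mathbf{B}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{A short proof of elimination of imaginaries in $\mathbb{C}((\Gamma))$}
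\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a henselian valued field of equicharacteristic zero whose residue field is algebraically closed. Vicar\'ia proved that, when the value group $\Gamma$ has finite spines, $K$ weakly eliminates imaginaries down to the codes of definable $\Oo$-modules and certain quotients of $\Gamma$. She also proved that the elimination is full when $\Gamma$ is dp-minimal and the elements of the groups $\Gamma/\ell\Gamma$ are named. We give a short proof of both theorems, starting from quantifier elimination.

The longest part of the original argument, the coding of finite sets, is not needed. We view the conjugates of a definable type as valuations on a polynomial ring and code their pointwise minimum. This suffices because two finite families of valuations with the same minimum have a common member.
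\end{abstract}

\tableofcontents

\section{Introduction}

The study of imaginaries in valued fields rests on the theorem of Haskell, Hrushovski and Macpherson \cite{HHM}: in an algebraically closed valued field $K$ with valuation ring $\Oo$, every imaginary is coded by definable $\Oo$-submodules of the spaces $K^n$. Hrushovski \cite{Hru} reorganized the proof into three steps: definable types are dense, definable types are coded, and finite sets are coded. Johnson \cite{Joh} then simplified the last two steps.

The Ax--Kochen--Ershov principle suggests a similar description for henselian fields, up to the contributions of the residue field and the value group. Hils and Rideau-Kikuchi \cite{HRK} treated value groups elementarily equivalent to $\mathbb{Z}$ or $\mathbb{Q}$. Vicar\'ia \cite{Vic} treated algebraically closed residue fields and a wide class of value groups. We reprove her two theorems. The \emph{quotient sorts} below are the groups $\Gamma/\Delta$ and $\Gamma/(\Delta+\ell\Gamma)$, for $\Delta$ a definable convex subgroup of $\Gamma$ and $\ell\geq 2$.

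\begin{theorem}[Vicar\'ia]\label{A}
Suppose that $K$ is henselian of equicharacteristic zero, that its residue field is algebraically closed, and that its value group $\Gamma$ has finite spines. Then $K$ weakly eliminates imaginaries down to the quotient sorts and the codes of definable $\Oo$-submodules of the spaces $K^n$.
\end{theorem}

\begin{theorem}[Vicar\'ia]\label{B}
Suppose moreover that $\Gamma$ is dp-minimal, and name by constants the elements of the finite groups $\Gamma/\ell\Gamma$, $\ell\geq2$. Then $K$ eliminates imaginaries down to the same sorts. In fact, every imaginary is interdefinable with the code of one definable $\Oo$-submodule of some $K^n$.
\end{theorem}

As in \cite{Vic}, the codes of modules can be taken in the field sort and the \emph{stabilizer sorts} (Corollary \ref{stab}).

The proof in \cite{Vic} follows Hrushovski's three steps, and the third is by far the longest. It uses imaginaries in linear structures over the residue field, generic bases of modules, codes for germs of functions, and nested inductions. Johnson's treatment of finite sets in the algebraically closed case is shorter, but it relies on generically stable types, and the generic type of an open ball is not of this kind. Rideau-Kikuchi and Vicar\'ia \cite{RKV} have since extended Theorem \ref{A} to arbitrary residue fields, by an argument that also analyzes germs. We do not address that generalization.

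Our main contribution is to remove the third step. Let an imaginary $e$ be an equivalence class $X\subseteq K^n$, and let $p$ be an $\acl(e)$-definable type in $X$. In the dp-minimal case, the conjugates of $p$ over $e$ give valuations on $K[x]$ with values in one and the same ordered group. Their minimum is described by $e$-definable modules. By an elementary lemma (Lemma \ref{min}), any automorphism that preserves this minimum preserves $X$. That lemma is a relative of Dedekind's independence of characters and of the uniqueness of Rees valuations \cite[Chapter 10]{HS}. We are not aware of an earlier use of it for imaginaries.

The first two steps also become shorter. For density, we observe that the balls whose generic point lies in a given set form finitely many clusters. This replaces the decomposition into nice sets and the tree argument of \cite{Vic}. For coding types we use Johnson's method, as \cite{Vic} does, but leading terms take the place of separated bases in a maximal extension. Elimination of imaginaries for $\Gamma$ \cite{VicOAG} is not needed.

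No result of \cite{Vic} or \cite{RKV} is assumed, and borrowed arguments are credited where they appear. Apart from textbook material, including the Ax--Kochen--Ershov theorem, we quote only Facts \ref{Pas}, \ref{QEgroup} and \ref{dp}.

The sections are arranged as follows.
\begin{itemize}
\item \emph{Section \ref{prelim}:} quantifier elimination, and two lemmas on types in $\Gamma$.
\item \emph{Section \ref{modules}:} the passage from modules to the stabilizer sorts. The later sections do not depend on it.
\item \emph{Section \ref{weak}:} density and coding of definable types, and the proof of Theorem \ref{A}.
\item \emph{Section \ref{full}:} the lemma on minima, and the proof of Theorem \ref{B}.
\end{itemize}

\section{Preliminaries}\label{prelim}

Throughout, $(K,v)$ satisfies the hypotheses of Theorem \ref{A}. Its residue field is $k$, and $\Gamma_\infty=\Gamma\cup\{\infty\}$. If $\Gamma=0$, then $K$ is an algebraically closed field, so it eliminates imaginaries, and a tuple $c$ is coded by the line $K\cdot(1,c)$. We therefore assume $\Gamma\neq0$.

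We take $K$ to be a monster model in the language of valued fields. We fix a larger monster model $K^*\succ K$, with value group $\Gamma^*$, in which $K$ is small. The operators $\dcl$ and $\acl$ include imaginaries, and \emph{definable} allows parameters. A \emph{module} is an $\Oo$-module. For a small set $A\subseteq K^{eq}$, an object is \emph{$A$-invariant} if $\Aut(K/A)$ fixes it. Recall that an $A$-invariant definable set or type is $A$-definable, and that a definable set with finite orbit under $\Aut(K/A)$ is $\acl(A)$-definable.

Formulas, definable sets and types \emph{of the value group} always refer to the pure ordered group, with $\infty$ adjoined when needed.

\subsection{Quantifier elimination relative to the value group}

An \emph{angular component} is a homomorphism $\ac:K^\times\to k^\times$ that agrees with $\res$ on $\Oo^\times$. One sets $\ac(0)=0$.

\begin{fact}[Pas \cite{Pas}; see also {\cite[Section 5]{vdD}}]\label{Pas}
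Modulo the theory of henselian valued fields of equicharacteristic zero with an angular component, every formula in field variables $x$ is a Boolean combination of formulas $\theta(v(F(x)))$ and $\psi(\ac(F(x)))$. Here $F$ is a tuple from $\mathbb{Z}[x]$, $\theta$ is a formula of the value group, and $\psi$ is a ring formula.
\end{fact}

The following consequence is well known.

\begin{proposition}\label{QE}
In $K$, every formula in field variables $x$ is equivalent to a formula $\theta(v(F(x)))$, with $\theta$ and $F$ as above.
\end{proposition}

\begin{proof}
By compactness, it is enough to show that tuples $a,a'$ satisfying the same such formulas have the same type. The map $a\mapsto a'$ extends to an isomorphism of valued fields $h:\mathbb{Q}(a)\to\mathbb{Q}(a')$. The induced map on residue fields extends to an automorphism $\rho$ of $k$.

As $k^\times$ is divisible, a homomorphism from a subgroup of $K^\times$ to $k^\times$ extends to $K^\times$. In particular $K$ has an angular component $\ac$. The homomorphisms $\rho\circ\ac\circ h^{-1}$ on $\mathbb{Q}(a')^\times$ and $\res$ on $\Oo^\times$ agree where both are defined, so they extend to a second angular component $\ac'$. Then $\ac'(F(a'))=\rho(\ac(F(a)))$ for every $F$. By Fact \ref{Pas}, the type of $a$ in $(K,\ac)$ equals the type of $a'$ in $(K,\ac')$.
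\end{proof}

\subsection{Ordered abelian groups with finite spines}

For a prime $\ell$ and $\gamma\in\Gamma\setminus\ell\Gamma$, consider the largest convex subgroup disjoint from $\gamma+\ell\Gamma$. The group $\Gamma$ has \emph{finite spines}, or \emph{bounded regular rank}, if for each $\ell$ only finitely many subgroups arise in this way. An \emph{end-segment} is an upward closed subset of $\Gamma$, possibly empty. Linear forms always have integer coefficients.

\begin{fact}[{\cite[Propositions 3.3 and 3.4]{HH}, \cite[Proposition 2.3 and Theorem 2.4]{Far}}]\label{QEgroup}
In an ordered abelian group $\Gamma$ with finite spines, every definable convex subgroup $\Delta$ is $\emptyset$-definable. Every definable subset of $\Gamma^m$ is a Boolean combination of sets $\{y:\lambda(y)\in D\}$, where $\lambda$ is a linear form and $D$ is either a definable end-segment or a coset of some $\Delta+\ell\Gamma$ with $\ell\geq2$.
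\end{fact}

The references also list the cosets of $\Delta$; these are differences of end-segments.

\begin{fact}[{\cite[Proposition 5.1]{JSW}}]\label{dp}
An ordered abelian group $\Gamma$ is dp-minimal if and only if $\Gamma/\ell\Gamma$ is finite for all $\ell\geq2$.
\end{fact}

In particular, dp-minimal groups have finite spines. In the next lemma, the device of deciding one congruence at a time comes from \cite[Section 5.1]{Vic}.

\begin{lemma}\label{complete}
Let $R\subseteq\Gamma$ be a non-empty definable set of the value group. Let $P(R)$ be the set of $1$-types over $\Gamma$ that contain $y\in R$ and contain $y\leq\beta$ for all $\beta\in R$. If $A=\acl(A)$ and $P(R)$ is $A$-invariant, then $P(R)$ contains a definable $A$-invariant type.
\end{lemma}

\begin{proof}
List the $\emptyset$-definable subgroups of $\Gamma$ as $H_0,H_1,\dots$. We construct non-empty, closed, $A$-invariant sets of types $P(R)=P_0\supseteq P_1\supseteq\cdots$. If some type in $P_j$ contains no coset $\beta+H_j$ with $\beta\in\Gamma$, let $P_{j+1}$ consist of all such types in $P_j$. Otherwise, by compactness, only finitely many cosets of $H_j$ belong to types in $P_j$. They are permuted by $\Aut(K/A)$, so each is $A$-definable. Choose one, and let $P_{j+1}$ consist of the types in $P_j$ that contain it.

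Let $q\in\bigcap_jP_j$. A definable end-segment $D$ belongs to $q$ exactly when $R\subseteq D$. A coset of $H_j$ belongs to $q$ exactly when it was chosen at stage $j$. Now consider a formula $ny+\lambda(z)\in D$ as in Fact \ref{QEgroup}, with parameter variables $z$. Its non-empty instances are all end-segments, or all complements of end-segments, or all cosets of a single $H_j$. Hence $q$ is definable and is the only element of $\bigcap_jP_j$. So it is $A$-invariant.
\end{proof}

Let $r$ be a type of the value group over $\Gamma$, in variables $y=(y_i)_{i<\omega}$, realized by a sequence $\gamma$ in $\Gamma^*$. For each linear form $\lambda$, define the module
\[
I_\lambda(r)=\{t\in K: v(t)\geq\lambda(\gamma)\}.
\]
Let $b(r)$ be the set of cosets $D\in\Gamma/(\Delta+\ell\Gamma)$, for all $\Delta$ and $\ell$, such that $r$ contains $\lambda(y)\in D$ for some $\lambda$. Each triple $(\lambda,\Delta,\ell)$ contributes at most one coset, so $b(r)$ is a countable subset of the quotient sorts.

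\begin{lemma}\label{codegroup}
An automorphism $\sigma$ of $K$ fixes $r$ if and only if it fixes each module $I_\lambda(r)$ and each element of $b(r)$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Conversely, by Fact \ref{QEgroup}, we must check that $r$ contains $\lambda(y)\in D$ if and only if it contains $\lambda(y)\in\sigma D$.

If $D$ is a coset and either formula is in $r$, then $D$ or $\sigma D$ lies in $b(r)$, so $\sigma D=D$. If $D$ is an end-segment, compare it with $E=\{\beta\in\Gamma:\beta\geq\lambda(\gamma)\}$, which $\sigma$ fixes. If $D\supsetneq E$, both formulas are in $r$. If $D\subsetneq E$, neither is. If $D=E$, they are equivalent.
\end{proof}

\section{Definable modules and the stabilizer sorts}\label{modules}

Consider the definable submodules of $K$ other than $0$ and $K$, and fix a family $\mathcal{F}$ of them that contains a scalar multiple of each. One such family is chosen in \cite{Vic}; the choice plays no role here. Let $B_n(K)$ be the group of invertible upper triangular matrices. For $\bar I\in\mathcal{F}^n$, let $\Stab_{\bar I}\leq B_n(K)$ be the stabilizer of $I_1\times\dots\times I_n$. The \emph{stabilizer sorts} are the sets $B_n(K)/\Stab_{\bar I}$, where the coset of $g$ is identified with the code of the module $g(I_1\times\dots\times I_n)$.

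The next result is from \cite{Vic} and goes back to Kaplansky \cite{Kap}; see also \cite[Section 3]{RKV}. We include a direct proof.

\begin{proposition}\label{triangular}
Every definable module $M\subseteq K^n$ has the form $I_1a_1\oplus\dots\oplus I_na_n$, where the $I_i\subseteq K$ are definable modules and the $a_i$ are the columns of a matrix in $B_n(K)$.
\end{proposition}

\begin{proof}
We must find such a matrix with $M=\bigoplus_i(M\cap Ka_i)$. For each definable family of modules this is a first-order statement. By the Ax--Kochen--Ershov theorem we may thus replace $K$ by the Hahn field $k((\Gamma))$, where every chain of closed balls has a common point. So does every chain of cosets of submodules of $K$. Indeed, given two such cosets $U'\subsetneq U$ and points $x\in U'$ and $y\in U\setminus U'$, the closed ball of radius $v(x-y)$ around $x$ lies between $U'$ and $U$.

We argue by induction on $n$, the case $n=1$ being trivial. Write
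\[
N=\{y\in K^{n-1}:(y,0)\in M\}=\textstyle\bigoplus_{i<n}I_ia_i,
\]
and let $I_n$ be the projection of $M$ to the last coordinate. If $I_n=0$, take $a_n=(0,\dots,0,1)$. Otherwise the sets
\[
Z_t=\{y\in K^{n-1}: t\cdot(y,1)\in M\},\qquad t\in I_n\setminus\{0\},
\]
form a chain. Each $Z_t$ is a coset of $t^{-1}N$, so in the basis $(a_i)_{i<n}$ it is a product of cosets of submodules of $K$. Working coordinatewise, we find a point $y$ in all the $Z_t$. With $a_n=(y,1)$ we get $M=(N\times0)\oplus I_na_n$.
\end{proof}

\begin{corollary}\label{stab}
The code of a definable module $M\subseteq K^n$ is interdefinable with a tuple from $K$ and the stabilizer sorts.
\end{corollary}

\begin{proof}
We use the reduction of \cite{Joh}. Let $V^+$ be the span of $M$, and let $V^-$ be the largest subspace contained in $M$. Their reduced echelon bases form a tuple $c\in\dcl(\code{M})$ from $K$. Over $c$ we can identify $V^+/V^-$ with some $K^m$, and $M$ is interdefinable with its image $M'\subseteq K^m$. Since $M'$ spans $K^m$ and contains no line, the modules $I_i$ given by Proposition \ref{triangular} for $M'$ differ from $0$ and $K$. After rescaling the $a_i$, they lie in $\mathcal{F}$.
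\end{proof}

\section{Weak elimination of imaginaries for value groups with finite spines}\label{weak}

\subsection{Density of definable types}

We first recall the generic types of closed balls. Given $c\in K$ and $\gamma\in\Gamma^*_\infty$, pick $t\in K^*$ with $v(t)=\gamma$. Pick also a unit $u\in K^*$ whose residue is transcendental over the residue field of $K(t)$. Then $a=c+tu$ satisfies the Gauss formula
\begin{equation}\label{gauss}
v\Big(\sum_i f_i\,(a-c)^i\Big)=\min_i\,\big(v(f_i)+i\gamma\big)\qquad(f_i\in K),
\end{equation}
where $0\cdot\infty=0$. By Proposition \ref{QE}, the type $g(c,\gamma)=\tp(a/K)$ depends only on $c$ and on the type of $\gamma$ over $\Gamma$. It has the following two properties.
\begin{itemize}
\item[(G1)] For each formula $\phi(x,z)$ there are a formula $\theta$ of the value group and a tuple $F$ of polynomials over $\mathbb{Z}$ such that, for all $c$, $\gamma$ and $m$,
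\[
\phi(x,m)\in g(c,\gamma)\iff\ \models\theta\big(\gamma,v(F(c,m))\big).
\]
To see this, expand the polynomials from Proposition \ref{QE} around $c$ and apply \eqref{gauss}.
\item[(G2)] If $c'\in K$ and $v(c-c')\geq\gamma$, then $g(c',\gamma)=g(c,\gamma)$. For $t\neq0$, this follows on replacing $u$ by $u+(c-c')/t$.
\end{itemize}

The next lemma is a form of Flenner's preparation result \cite{Fle}. The averaging argument is classical; compare \cite{Ax}.

\begin{lemma}\label{prep}
For every definable $X\subseteq K$ there is a finite non-empty set $C\subseteq K$ such that whether $x\in X$ depends only on the tuple $(v(x-c))_{c\in C}$.
\end{lemma}

\begin{proof}
Let $\alpha$ be algebraic over $K$, and let $c\in K$ be the average of its conjugates. Let $x\in K$. By henselianity, $v(x-\alpha')=v(x-\alpha)$ for each conjugate $\alpha'$. As the residue characteristic is zero, averaging gives $v(x-c)\geq v(x-\alpha)$. Hence
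\[
v(x-\alpha)=\min\{v(x-c),\,v(c-\alpha)\}.
\]
Apply this to the roots of the non-zero polynomials over $K$ that define $X$ according to Proposition \ref{QE}.
\end{proof}

The conclusion of the lemma is first-order, so it also holds for $x\in K^*$.

\begin{proposition}\label{one}
Let $A=\acl(A)$. Every non-empty $A$-definable set $X\subseteq K$ belongs to an $A$-definable type over $K$.
\end{proposition}

\begin{proof}
For $c\in K$ and $\gamma\in\Gamma_\infty$, call the ball $\Ball(c,\gamma)=\{x\in K:v(x-c)\geq\gamma\}$ \emph{good} if $X\in g(c,\gamma)$. By (G2) this does not depend on the centre. The family of good balls is $A$-invariant, and it is definable by (G1). Each point of $X$ is a good ball of radius $\infty$. Let $U_c$ be the union of the good balls containing $c$. Balls that meet are nested, so $U_c=U_{c'}$ whenever $c$ and $c'$ lie in a common good ball.

\medskip
\noindent\textit{Step 1: there are only finitely many sets $U_c$.}
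Take $C$ from Lemma \ref{prep}. It is enough to show that each good ball lies in a good ball that meets $C$. Suppose that $\Ball(c,\gamma)$ is good and misses $C$. Then $\delta=\max_{c'\in C}v(c-c')$ is smaller than $\gamma$. By \eqref{gauss}, both $g(c,\gamma)$ and $g(c,\delta)$ contain $v(x-c')=v(c-c')$ for every $c'\in C$. So $\Ball(c,\delta)$ is good, and it meets $C$.

\medskip
\noindent\textit{Step 2: construction of the type.}
Fix $c\in X$. By Step 1, $U_c$ is $A$-definable. If $U_c=\{c\}$, take $\tp(c/K)$. Otherwise the set
\[
R_c=\{\gamma\in\Gamma:\Ball(c,\gamma)\text{ is good}\}
\]
is non-empty, and by (G1) it is definable in the value group. Let $\sigma\in\Aut(K/A)$. Since $\sigma c\in U_c$, there is $\beta\in R_c$ with $v(c-\sigma c)\geq\beta$. So $R_c$ and $\sigma R_c=R_{\sigma c}$ have the same elements $\leq\beta$, and $P(\sigma R_c)=P(R_c)$.

By Lemma \ref{complete}, there is a definable $A$-invariant type $q\in P(R_c)$. Let $\gamma\models q$ and $p=g(c,\gamma)$. By (G1), $p$ is definable and contains $X$. For $\sigma$ and $\beta$ as above, $\sigma q=q$ gives $\sigma p=g(\sigma c,\gamma)$. This equals $p$ by (G2), because $\gamma\leq\beta$.
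\end{proof}

The passage to several variables is the standard one from \cite{Hru} and \cite{Joh}.

\begin{theorem}\label{density}
Let $A=\acl(A)$. Every non-empty $A$-definable set $X\subseteq K^n$ belongs to an $A$-definable type over $K$.
\end{theorem}

\begin{proof}
We use induction on $n$. Let $a$ in $K^*$ realize an $A$-definable type containing the projection of $X$ to $K^{n-1}$. By Proposition \ref{one}, applied in $K^*$, the fibre $X_a$ belongs to an $\acl(Aa)$-definable type $q$ over $K^*$. Let $a'$ realize the restriction of $q$ to $Ka$. We show that $\tp(aa'/K)$ is $A$-definable.

For a formula $\phi$, the set $Z$ of tuples $m$ from $K^*$ with $\phi(a,y,m)\in q$ is $\acl(Aa)$-definable. Call two tuples equivalent if they lie in the same conjugates of $Z$ over $Aa$. This equivalence relation is $Aa$-definable and has finitely many classes. Its restriction to tuples from $K$ is $A$-definable, because $\tp(a/K)$ is. The classes of the restriction are therefore definable over $\acl(A)=A$. The set of $m$ from $K$ satisfying $\phi(a,a',m)$ is a union of such classes.
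\end{proof}

\subsection{Coding definable types}

Following Johnson \cite{Joh}, we describe a type by balls in spaces of polynomials, one ball for each $\Gamma$-coset of values. As in \cite{Joh} and \cite{Vic}, this requires a canonical point in each coset.

Let $x=(x_1,\dots,x_n)$, and list the monomials in $x$ as $\mu_0=1,\mu_1,\mu_2,\dots$. Let $V_d\subseteq K[x]$ be the span of $\mu_0,\dots,\mu_d$, identified with $K^{d+1}$. For $a\in(K^*)^n$, put
\[
\Lambda_d(a)=\{v(f(a)):f\in V_d\}\setminus\{\infty\}.
\]
This is a union of cosets of $\Gamma$ in $\Gamma^*$, and $\Lambda_0(a)=\Gamma$.

\begin{lemma}\label{base}
Suppose that $\Lambda_d(a)\neq\Lambda_{d-1}(a)$. Then exactly one element $\gamma_d(a)$ of $\Lambda_d(a)\setminus\Lambda_{d-1}(a)$ has the form $v(f(a))$ with $f\in\mu_d+V_{d-1}$. Moreover $\Lambda_d(a)\setminus\Lambda_{d-1}(a)=\gamma_d(a)+\Gamma$.
\end{lemma}

\begin{proof}
Dividing by the coefficient of $\mu_d$, we see that each coset in the difference contains an element of this form. If $v(f(a))<v(f'(a))$ were two such elements, then $v(f(a))=v((f-f')(a))$ would lie in $\Lambda_{d-1}(a)$, a contradiction.
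\end{proof}

For all other $d$, including $d=0$, put $\gamma_d(a)=0$. Write $\gamma(a)=(\gamma_i(a))_{i<\omega}$. Then $\Lambda_d(a)=\bigcup_{i\leq d}(\gamma_i(a)+\Gamma)$ for every $d$.

\begin{definition}
For $p=\tp(a/K)$, let $r(p)$ be the type of $\gamma(a)$ over $\Gamma$ in the value group, and let
\[
N_i(p)=\{f\in K[x]:v(f(a))\geq\gamma_i(a)\}.
\]
\end{definition}

These objects depend only on $p$. No choices were made, so $r(\sigma p)=\sigma r(p)$ and $N_i(\sigma p)=\sigma N_i(p)$ for all $\sigma\in\Aut(K)$. Each $\gamma_i(a)$ is the valuation of a polynomial at $a$. Hence, if $p$ is definable, so are the modules $N_i(p)\cap V_d$ and $I_\lambda(r(p))$.

Now fix $p$ and a realization $a$, and write $r=r(p)$, $\gamma=\gamma(a)$ and $\Lambda_d=\Lambda_d(a)$. Let $q=\tp(a'/K)$ be any type with $r(q)=r$. There is a partial elementary map $\tau$ of the ordered group $\Gamma^*$, defined on the subgroup generated by $\Gamma$ and $\gamma(a')$, that fixes $\Gamma$ pointwise and sends $\gamma(a')$ to $\gamma$. Setting $\tau(\infty)=\infty$, we define
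\[
w_q:K[x]\to\Gamma^*_\infty,\qquad w_q(f)=\tau\big(v(f(a'))\big).
\]
The following properties are immediate from the definition.
\begin{itemize}
\item[(W1)] $w_q(1)=0$ and $w_q(ff')=w_q(f)+w_q(f')$.
\item[(W2)] Let $F$ be a tuple from $K[x]$ and $\theta$ a formula of the value group. Then $\theta(v(F(x)))\in q$ if and only if $\theta(w_q(F))$ holds.
\item[(W3)] $w_q(V_d)\subseteq\Lambda_d\cup\{\infty\}$. For $t\in K^\times$, we have $w_q(f)\geq\gamma_i+v(t)$ if and only if $f\in tN_i(q)$.
\end{itemize}
Since $\Gamma\neq0$, the set $\Lambda_d$ has no largest element. So an element of $\Lambda_d\cup\{\infty\}$ is determined by its lower bounds in $\Lambda_d$, and (W3) yields:
\begin{itemize}
\item[(W4)] The modules $N_i(q)\cap V_d$, $i\leq d$, determine the restriction of $w_q$ to $V_d$.
\end{itemize}

\begin{theorem}\label{codetype}
An automorphism $\sigma$ of $K$ fixes $p$ if and only if it fixes each element of $b(r)$, each module $I_\lambda(r)$, and each module $N_i(p)\cap V_d$.
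\end{theorem}

\begin{proof}
If $\sigma$ fixes $p$, then it fixes $r$ and each $N_i(p)$, and Lemma \ref{codegroup} applies. Conversely, suppose that $\sigma$ fixes the listed objects. Then $r(\sigma p)=r$ by Lemma \ref{codegroup}, and $w_{\sigma p}=w_p$ by (W4). So $\sigma p=p$ by (W2) and Proposition \ref{QE}.
\end{proof}

We conclude with Hrushovski's argument \cite[Lemma 1.17]{Hru}.

\begin{proof}[Proof of Theorem \ref{A}]
An imaginary $e$ is a class $X\subseteq K^n$ of a $\emptyset$-definable equivalence relation. By Theorem \ref{density}, $X$ belongs to an $\acl(e)$-definable type $p$. The objects listed in Theorem \ref{codetype} are countably many, and their codes lie in $\acl(e)$. If $\sigma$ fixes them, then $p$ contains both $X$ and $\sigma X$. These classes then meet, so $\sigma e=e$. Hence $e$ is definable over these codes, and so over finitely many of them.
\end{proof}

\section{Elimination of imaginaries for dp-minimal value groups}\label{full}

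\subsection{Minima of valuations}

\begin{lemma}\label{min}
Let $Q$ be a commutative monoid and $G$ an ordered abelian group. Let $W$ and $W'$ be finite non-empty sets of maps $w:Q\to G\cup\{\infty\}$ satisfying $w(1)=0$ and $w(fh)=w(f)+w(h)$. If
\[
\min_{w\in W}w(f)=\min_{w\in W'}w(f)\qquad\text{for all }f\in Q,
\]
then $W\cap W'\neq\emptyset$.
\end{lemma}

\begin{proof}
A \emph{tie at $f$} is a pair of distinct maps in $W\cup W'$ that take the same finite value at $f$. Among the $f\in Q$ at which the minimum is finite, such as $f=1$, choose one with the fewest ties.

Suppose that $\{w_1,w_2\}$ is a tie at $f$. After swapping $w_1$ and $w_2$ if necessary, there is $h\in Q$ with $w_1(h)<w_2(h)$. For every $m\geq1$, the value $w_1(fh^m)$ is finite and $\{w_1,w_2\}$ is not a tie at $fh^m$. If a pair $\{u,u'\}$ is a tie at $fh^m$ but not at $f$, then $u$ and $u'$ are finite at both $f$ and $h$, and
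\[
m\,\big(u'(h)-u(h)\big)=u(f)-u'(f)\neq0.
\]
As $G$ is torsion-free, this holds for at most one $m$ for each pair. So for large $m$ there are fewer ties at $fh^m$ than at $f$, a contradiction.

There is thus no tie at $f$, and exactly one map in $W\cup W'$ attains the minimum there. By hypothesis, it belongs to both $W$ and $W'$.
\end{proof}

\subsection{Putting everything together}

The next theorem needs only that $\Gamma$ has finite spines.

\begin{theorem}\label{relative}
For every imaginary $e$ there are a countable set $b\subseteq\acl(e)$ of elements of the sorts $\Gamma/(\Delta+\ell\Gamma)$ and a definable module $M\subseteq K^m$, for some $m$, such that $e$ and $\code{M}$ are interdefinable over $b$.
\end{theorem}

\begin{proof}
As before, let $e$ be the class $X\subseteq K^n$, and let $p$ be an $\acl(e)$-definable type containing $X$. We keep the notation $r$, $\gamma$, $\Lambda_d$ and $w_q$ attached to $p$, and put $b=b(r)$. By Theorem \ref{codetype}, $b\subseteq\acl(e)$, and the modules $I_\lambda(r)$ and $N_i(p)\cap V_d$ are $\acl(e)$-definable.

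\medskip
\noindent\textit{Step 1: the modules.}
The submodules of $K$ are linearly ordered by inclusion, and automorphisms preserve this order. So the finite orbit of $I_\lambda(r)$ over $e$ is a single point, and $I_\lambda(r)$ is $e$-definable. By Lemma \ref{codegroup}, $\Aut(K/eb)$ fixes $r$.

Let $S$ be the orbit of $p$ under $\Aut(K/eb)$. Then $r(q)=r$ for all $q\in S$. Put
\[
N_i=\bigcap_{q\in S}N_i(q).
\]
We do not need $S$ to be finite. For fixed $i$ and $d$, the modules $N_i(q)\cap V_d$ with $q\in S$ are conjugates of $N_i(p)\cap V_d$ over $e$, so there are finitely many of them. Hence $N_i\cap V_d$ is definable. Being invariant, it is $eb$-definable.

\medskip
\noindent\textit{Step 2: if $\sigma\in\Aut(K/b)$ fixes all the modules $I_\lambda(r)$ and $N_i\cap V_d$, then $\sigma e=e$.}
By Lemma \ref{codegroup}, $\sigma r=r$. So $w_q$ is defined for all $q\in S\cup\sigma S$. By (W4) and the finiteness noted in Step 1, these maps have finitely many restrictions to each $V_d$. In particular the pointwise minima
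\[
w=\min_{q\in S}w_q\qquad\text{and}\qquad w'=\min_{q\in\sigma S}w_q
\]
exist, and they send $V_d$ into $\Lambda_d\cup\{\infty\}$. We have $\bigcap_{q\in\sigma S}N_i(q)=\sigma N_i=N_i$. So (W3) gives, for $f\in K[x]$ and $t\in K^\times$,
\[
w(f)\geq\gamma_i+v(t)\iff f\in tN_i\iff w'(f)\geq\gamma_i+v(t).
\]
Therefore $w=w'$.

By Proposition \ref{QE}, $X$ is defined by a formula $\theta(v(F(x)))$, with $F$ a tuple from some $V_d$. Let $Q$ be the multiplicative monoid generated by $V_d$. By (W1), the restriction of $w_q$ to $V_d$ determines its restriction to $Q$. So the restrictions to $Q$ of the maps $w_q$, for $q\in S$ and for $q\in\sigma S$, form two finite sets with the same minimum. By Lemma \ref{min}, there are $q\in S$ and $q'\in\sigma S$ such that $w_q$ and $w_{q'}$ agree on $V_d$.

Every type in $S$ contains $X$, so $q'$ contains $X$ by (W2). Every type in $\sigma S$ contains $\sigma X$, so $q'$ also contains $\sigma X$. Thus the classes $X$ and $\sigma X$ meet, and $\sigma e=e$.

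\medskip
By Step 2, $e$ is definable over $b$ and the codes of finitely many of the modules $I_\lambda(r)$ and $N_i\cap V_d$. By Step 1, these modules are $eb$-definable. Take $M$ to be their Cartesian product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Fact \ref{dp}, $\Gamma$ has finite spines, so Theorem \ref{relative} applies. Each $\Gamma/(\Delta+\ell\Gamma)$ is a $\emptyset$-definable quotient of $\Gamma/\ell\Gamma$, so the set $b$ is definable over the added constants. Adding constants creates no new definable sets. Hence, in the expanded language, every imaginary is interdefinable with the code of a definable module.
\end{proof}

\begin{remark}
In the proof of Theorem \ref{relative}, the hypothesis on the characteristic enters only through Proposition \ref{QE} and Lemma \ref{prep}. Both hold in a non-trivially valued algebraically closed field of any characteristic: the first by Robinson's quantifier elimination, and the second because polynomials split. The same argument therefore gives the theorem of \cite{HHM} in the form stated in the introduction.
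\end{remark}

\end{document}
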